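\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem*{descthm*}{Descent Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{cons}[equation]{Construction}
\newtheorem{exa}[equation]{Example}

\newcommand{\kk}{{kk}}
\newcommand{\KK}{{KK}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\bKH}{\mathbf{KH}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
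\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Algl}{\mathrm{Alg}_\ell}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Algebraic $\kk$-theory and the motivic homology of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the bivariant $K$-groups $\kk_*(A,B)$ of Corti\~nas and Thom for every finitely generated commutative algebra $A$ over a field of characteristic zero and every algebra $B$. They are the motivic homology groups of $\Spec A$ with coefficients in the homotopy $K$-theory of $B$. The main step, which is valid over any field, is that algebraic $\kk$-theory satisfies cdh descent.
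\end{abstract}

\maketitle

\section{Introduction}

For a finite CW-complex $X$ and a $C^*$-algebra $B$, the Kasparov groups $\KK_*(C(X),B)$ are the homology groups of $X$ with coefficients in the topological $K$-theory spectrum of $B$. This description goes back to Brown, Douglas and Fillmore \cite{bdf} and to Kasparov \cite{kasp}, and it is the starting point for the geometric uses of $\KK$-theory.

Corti\~nas and Thom \cite{ct} constructed a bivariant theory $\kk$ for algebras over a ring $\ell$, and proved that $\kk_*(\ell,B)$ is Weibel's homotopy $K$-theory $\KH_*(B)$. The groups $\kk_*(A,B)$ have since been determined for algebras $A$ that can be assembled from copies of $\ell$ by means of extensions, homotopies and matrices. Examples are Laurent polynomial rings \cite{ct}, Leavitt path algebras of finite graphs \cite{cm}, and algebras of polynomial functions on finite simplicial sets. For the last class, Ellis and Rodr\'iguez Cirone \cite{erc} obtained the analogue of the theorem above, in equivariant form. The problem of computing $\kk_*(A,B)$ when $A$ is the coordinate ring of an algebraic variety has remained open. We know of no earlier computation even when $B=\ell$ and $\Spec A$ is an affine curve of positive genus.

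Motivic homotopy theory suggests an answer, by the following comparison:
\begin{center}
\begin{tabular}{ c c c }
\hline
finite CW-complex $X$ & $\longleftrightarrow$ & affine scheme $X$ of finite type \\
continuous functions $C(X)$ & $\longleftrightarrow$ & regular functions $\cO(X)$ \\
stable homotopy category & $\longleftrightarrow$ & motivic category $\SH(\ell)$ \\
topological $K$-theory spectrum & $\longleftrightarrow$ & motivic spectrum $\KGL$ \\
$\KK_*(C(X),B)\cong H_*(X;\mathbf{K}^{\mathrm{top}}_B)$ & $\longleftrightarrow$ & \textbf{?} \\
\hline
\end{tabular}
\end{center}
\medskip
We fill in the missing entry. Write $M(X)\in\SH(\ell)$ for the motivic suspension spectrum of $X$, and $\bKH_B$ for the motivic spectrum that represents $U\mapsto\KH(\cO(U)\otimes B)$; both are recalled in Section~\ref{sec:motivic}.

\begin{mainthm*}[cf. Theorem \ref{thm:main}]
Let $\ell$ be a field of characteristic zero and let $X$ be an affine scheme of finite type over $\ell$. For every algebra $B$ there is a natural isomorphism
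\[\kk_n(\cO(X),B)\cong H_n(X;\bKH_B):=[S^n,\,M(X)\wedge\bKH_B].\]
If $Y$ is another affine scheme of finite type, then
\[\kk_n(\cO(X),\cO(Y))\cong[S^n\wedge M(Y),\,M(X)\wedge\KGL].\]
\end{mainthm*}

The schemes may be singular, and $B$ need not be commutative or unital. As an illustration, let $X=C\setminus D$ be an affine curve, with $C$ smooth, projective and geometrically connected. Then $\kk_0(\cO(X),\ell)$ is an extension of $\Pic(C)$ by $\cO(D)^\times/\ell^\times$; see Example~\ref{exa:curve}.

The strategy has a parallel in \cite{erc}. There, $\kk^G_*(\ell^{(X)},B)$ is regarded as a homology theory in the variable $X$. It is computed on orbits by an adjunction that moves $X$ to the second variable, and these computations are glued along Mayer--Vietoris squares after being lifted to spectra. Here smooth projective varieties play the part of the orbits, with Atiyah duality as the adjunction. The difficulty is in the glueing. Attaching a simplex produces a Milnor square of algebras, and $\kk$ is excisive for those by construction. A variety is instead put together from open covers and blow-ups, and the axioms of $\kk$ say nothing about them. Most of the paper is spent on the following result.

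\begin{descthm*}[cf. Theorem \ref{thm:cdh}]
Over any field, the functor $X\mapsto\cO(X)$ from affine schemes of finite type to $\kk$-theory extends to a cdh sheaf on all separated schemes of finite type.
\end{descthm*}

The closest earlier results are of two kinds. Robalo \cite{robalo} and Tabuada \cite{tabuada} compare $\KGL$-modules with noncommutative motives of dg categories. Those motives are designed so that open covers give Mayer--Vietoris triangles, which is the property that has to be proved for $\kk$; once it is available, our Section~\ref{sec:lift} follows the pattern of \cite{robalo}. On the other hand, cdh descent for $\KH=\kk(\ell,-)$ is due to Haesemeyer \cite{haese} and Cisinski \cite{cis}, and Land and Tamme \cite{lt} proved it for truncating localizing invariants. Their proofs start from invariants of derived categories, and $\kk(A,-)$ is not given as such an invariant. Descent for all the functors $\kk(A,-)$ is what we need, since it amounts to descent in $\kk$ itself. Garkusha \cite{garku} developed a motivic homotopy theory of algebras that represents $\kk$, but this is a different category from $\SH(\ell)$.

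Our proof of descent inverts an element $f$ of an algebra $R$ in two steps. First we adjoin a right inverse $t$, and show that this does not change $R$ in $\kk$. Then we divide by the idempotent $e=1-tf$. The ideal generated by $e$ is $\kk$-equivalent to its corner at $e$, and the corner is determined by data near the locus $f=0$. The first step adapts Pimsner's argument for Toeplitz algebras \cite{pimsner}, algebraic forms of which appear in \cite{ct} and \cite{cm}. The result is a bivariant version of Karoubi's excision for analytic isomorphisms \cite{karoubi}, for localizations of the kind studied in \cite{nr}. As $f$ need not be central, it also applies to a tilting algebra of a blow-up.

Here is the plan of the paper. Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:morita} proves a Morita invariance property of $\kk$. Section~\ref{sec:toeplitz} contains the excision theorem for localizations, from which the Descent Theorem is deduced in Section~\ref{sec:descent}. In Section~\ref{sec:lift} we extend $X\mapsto\cO(X)$ to motivic spectra. The Main Theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:comp} gives some computations.

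\section{Notation, conventions and preliminaries}\label{sec:prelim}

The letter $\ell$ stands for a field, of arbitrary characteristic unless we say otherwise. Algebras are associative $\ell$-algebras, possibly without unit; they form the category $\Algl$. An algebra is \emph{countable} if its dimension over $\ell$ is at most countable. We write $\Sch$ for the category of separated $\ell$-schemes of finite type, and $\Aff$ and $\Sm$ for the subcategories of affine and of smooth schemes.

\subsection{Algebraic \texorpdfstring{$\kk$}{kk}-theory}\label{sec:kk}
Let $j:\Algl\to\kk$ be the universal excisive, homotopy invariant and $M_\infty$-stable functor to a triangulated category \cite[Theorem 6.6.2]{ct}. Since $\ell$ is a field, excision holds for all short exact sequences of algebras. A homomorphism is a \emph{$\kk$-equivalence} if $j$ inverts it. We use the following enhancement of $\kk$.

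\begin{thm}[\cite{erc2}]
The category $\Algl$, with the surjections as fibrations and the $\kk$-equivalences as weak equivalences, is a category of fibrant objects. Its Dwyer--Kan localization $\kk_\infty$ is a stable $\infty$-category with homotopy category $\kk$.
\end{thm}

We also write $j$ for the functor to $\kk_\infty$, and often omit it. It sends pullbacks along surjections to cartesian squares, so the fibre of $j(A)\to j(A/I)$ is naturally $j(I)$. The mapping spectra of $\kk_\infty$ are denoted by $\bbK(A,B)$.

The functor $A\otimes-$ preserves extensions, homotopies and matrix stabilization. Hence it preserves $\kk$-equivalences and induces an exact functor on $\kk_\infty$. By \cite[Proposition 4.1.7.4]{ha}, $\kk_\infty$ and $j$ are symmetric monoidal. We write $\kk_\infty^\natural$ for the idempotent completion.

A square-zero algebra is contracted by the homotopy $a\mapsto sa$. By induction and excision, every surjection with nilpotent kernel is a $\kk$-equivalence.

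Let $\sigma=(u-1)\ell[u,u^{-1}]$. The fundamental theorem of \cite[Section 7.3]{ct} gives
\begin{equation}\label{eq:fund}\Omega j(\sigma)\cong j(\ell).\end{equation}

\begin{lem}\label{lem:KH}
There is a natural equivalence of spectra $\bbK(\ell,A)\simeq\KH(A)$. Up to homotopy and sign, there is exactly one natural equivalence $\KH(A)\to\Omega\KH(\sigma\otimes A)$ of functors on $\Algl$.
\end{lem}
\begin{proof}
Homotopy $K$-theory is excisive, homotopy invariant and matrix stable \cite{weibel}. So it inverts $\kk$-equivalences and defines an exact functor on $\kk_\infty$. By the Yoneda lemma, $1\in\KH_0(\ell)=\Z$ determines a transformation $\bbK(\ell,-)\to\KH$. The functors $\kk(\ell,-)$ and $\KH_0$ are isomorphic \cite[Main Theorem]{ct}, and any isomorphism between them comes from a generator of $\KH_0(\ell)$. Thus our transformation is bijective on $\pi_0$ for all objects of $\kk_\infty$, and so it is an equivalence. By \eqref{eq:fund} and the Yoneda lemma, the equivalences in the second assertion correspond to the automorphisms of $j(\ell)$, which are $\pm1$.
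\end{proof}

\subsection{Quasi-homomorphisms}
We recall a construction of Cuntz; see \cite[Chapter 3]{cmr}. Let $K$ be an ideal in a unital algebra $D$, and let $\rho,\rho':A\to D$ be homomorphisms that are congruent modulo $K$. The algebra
\[D_\rho=\{(a,d)\in A\times D:\rho(a)-d\in K\}\]
is an extension of $A$ by $K$ with two sections, $(\id,\rho)$ and $(\id,\rho')$. Their difference in $\kk$ comes from a unique element $[\rho,\rho']\in\kk(A,K)$. This element is natural in $A$ and in the pair $(D,K)$.

\begin{lem}\label{lem:quasi}
Let $\rho,\rho',\rho'':A\to D$ be congruent modulo $K$.
\begin{enumerate}
\item\label{it:add} We have $[\rho,\rho']+[\rho',\rho'']=[\rho,\rho'']$.
\item\label{it:htpy} If $\rho$ and $\rho'$ are joined by a homotopy $A\to D[s]$ that is constant modulo $K[s]$, then $[\rho,\rho']=0$.
\item\label{it:tri} Let $P\in K$ be an idempotent and put $P'=1-P$. If $P'\rho(A)P=0$ or $P\rho(A)P'=0$, then $P\rho P$ and $P'\rho P'$ are homomorphisms, and $[\rho,P'\rho P']=j(P\rho P)$.
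\end{enumerate}
\end{lem}
\begin{proof}
The first assertion holds because $D_\rho=D_{\rho'}$. In the second, the two sections are homotopic. For the third, multiply the off-diagonal corner of $\rho$ by $s$. This is a homotopy as in \eqref{it:htpy} between $P\rho P+P'\rho P'$ and $\rho$. The section given by the former is the sum of $(0,P\rho P)$ and $(\id,P'\rho P')$. These homomorphisms have orthogonal images, and $j$ is additive on such sums because it preserves finite products.
\end{proof}

\subsection{Sheaves on schemes}\label{sec:sheaves}
A presheaf with values in a stable $\infty$-category is a \emph{sheaf} if it becomes one after applying each corepresentable functor. All our presheaves vanish on the empty scheme. An \emph{abstract blow-up square} is a cartesian square
\begin{equation}\label{eq:square}\begin{gathered}
\xymatrix@R=1.5em{Y_Z\ar[r]\ar[d] & Y\ar[d]\\ Z\ar[r] & X}
\end{gathered}\end{equation}
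in $\Sch$, where $Z\to X$ is a closed immersion and $Y\to X$ is proper and an isomorphism over $X\setminus Z$. We call it \emph{finite} if $Y\to X$ is finite. The abstract blow-up squares and the Nisnevich squares generate the cdh topology. We need two criteria.

\begin{enumerate}
\item[(S1)] A presheaf on $\Aff$ is a Nisnevich sheaf if and only if it gives a cartesian square on $A$, $B$, $A_f$, $B_f$ whenever $A\to B$ is \'etale, $f\in A$ and $A/fA\cong B/fB$; see \cite[Theorem B.5.0.3]{sag} and \cite[Proposition 2.3.2]{ahw}. Such a sheaf extends uniquely to a Nisnevich sheaf on $\Sch$. Its value on $X$ is the finite limit over the intersections of an affine open cover.
\item[(S2)] Consider a class of cartesian squares \eqref{eq:square} in which $Z\to X$ is a monomorphism. Assume that it is stable under base change, and that with each square it contains the square formed by the diagonals $Y_Z\to Y_Z\times_ZY_Z$ and $Y\to Y\times_XY$. Then a presheaf is a sheaf for the topology generated by the class if and only if it sends all of its squares to cartesian squares. This is a theorem of Voevodsky; see \cite[Theorem 3.2.5]{ahw}.
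\end{enumerate}

\subsection{Motivic spectra}\label{sec:motivic}
Let $\bbT=S^1\wedge\mathbb{G}_m$. An object of $\SH(\ell)$ is a sequence of $\bbA^1$-invariant Nisnevich sheaves of spectra $E_n$ on $\Sm$, together with equivalences $E_n\simeq\Omega_\bbT E_{n+1}$. Let $\SH(\ell)^\omega$ be the subcategory of compact objects. We quote the following facts.

\begin{enumerate}
\item[(M1)] A symmetric monoidal colimit-preserving functor from pointed motivic spaces to a presentably symmetric monoidal $\infty$-category extends to $\SH(\ell)$, as a functor of the same kind, provided that it sends $\bbT$ to an invertible object \cite[Section 2]{robalo}. The same holds for the category built from $\Sch$ and the cdh topology.
\item[(M2)] In characteristic zero, restriction is an equivalence from $\bbA^1$-invariant cdh sheaves of spectra on $\Sch$ to $\bbA^1$-invariant Nisnevich sheaves of spectra on $\Sm$ \cite[Theorem 4.2]{voe}. So $\SH(\ell)$ can equally be built from $\Sch$ and the cdh topology. Every $X\in\Sch$ then has a suspension spectrum $M(X)\in\SH(\ell)^\omega$, which is the usual $\Sigma^\infty_\bbT X_+$ if $X$ is smooth.
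\item[(M3)] For $X$ smooth and projective, $M(X)$ is dualizable (Atiyah duality). In characteristic zero these objects and their twists by powers of $\bbT$ generate $\SH(\ell)^\omega$ as a thick subcategory, so every compact object is dualizable \cite{riou}.
\end{enumerate}

For an algebra $B$, let $\bKH_B$ be the motivic spectrum all of whose terms are the sheaf given on affine schemes by $U\mapsto\KH(\cO(U)\otimes B)$. Its bonding maps are the products with $[u]\in\KH_1(\sigma)$, which are equivalences by \cite{weibel}. We have $\bKH_\ell=\KGL$ \cite[Section 2]{cis}, and $\bKH_B$ is a $\KGL$-module because it is Bott periodic \cite[Section 3]{hoyois}.

\section{Full idempotents}\label{sec:morita}

For $\KH$, the next result follows by passing to a filtered colimit. That argument is not available in $\kk$, so we give explicit homotopies.

\begin{prop}\label{prop:morita}
Let $I$ be a countable algebra and let $e\in I$ be an idempotent with $I=IeI$. Then the inclusion $eIe\to I$ is a $\kk$-equivalence.
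\end{prop}
\begin{proof}
Put $\Gamma=eIe$. By a \emph{pair} $\mathsf{X}=(P,Q)$ we mean a unital right $\Gamma$-module $P$ and a unital left $\Gamma$-module $Q$, with a $\Gamma$-bilinear pairing $\langle\ ,\ \rangle:Q\times P\to\Gamma$. A pair defines an algebra $\cK(\mathsf{X})=P\otimes_\Gamma Q$, with product
\[(x\otimes y)(x'\otimes y')=x\langle y,x'\rangle\otimes y'.\]
A \emph{morphism} of pairs consists of two linear maps that preserve the pairing; it induces an algebra homomorphism. For the orthogonal sums of copies of $\mathsf X$ we have $\cK(\mathsf{X}^2)=M_2\cK(\mathsf{X})$ and $\cK(\mathsf{X}^{\infty})=M_\infty\cK(\mathsf{X})$.

We claim that any two morphisms $(v,v'),(w,w'):\mathsf{X}\to\mathsf{Y}$ induce the same morphism in $\kk$. If $a,b,c,d\in\ell[s]$ satisfy $ac+bd=1$, then the formulas
\[x\mapsto(a\,v(x),\,b\,w(x)),\qquad y\mapsto(c\,v'(y),\,d\,w'(y))\]
preserve the pairing, and give a homotopy $\cK(\mathsf{X})\to M_2\cK(\mathsf{Y})[s]$. Take for $(a,b,c,d)$ successively
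\[(1,0,1,s),\qquad(1-s,s,1,1),\qquad(0,1,1-s,1).\]
These homotopies join the first morphism, placed in the upper corner, to the second one, placed in the lower corner. The two corner inclusions define the same isomorphism in $\kk$, so the claim follows.

Let $\mathsf{E}=(\Gamma,\Gamma)$, paired by multiplication. Suppose that there are morphisms $\alpha:\mathsf{E}\to\mathsf{X}$ and $\beta:\mathsf{X}\to\mathsf{E}^\infty$. By the claim, $\beta\alpha$ and $\alpha^\infty\beta$ induce the same morphisms in $\kk$ as the corner inclusions, and these are invertible. Hence $\beta$ induces a $\kk$-equivalence, and then so does $\alpha$.

Now let $P$ and $Q$ be free modules with bases $(x_n)_{n\geq0}$ and $(y_m)_{m\geq0}$. Choose linear surjections $P\to Ie$ and $Q\to eI$, denoted by a bar, with $\bar x_0=\bar y_0=e$. Put $\langle y,x\rangle=\bar y\bar x$ and $\mathsf{X}=(P,Q)$. The elements $x_0$ and $y_0$ define $\alpha$. To define $\beta$, let $g_{mn}=\langle y_m,x_n\rangle$, let $(\epsilon_n)$ be the standard basis, and set
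\[x_n\mapsto\Big(\epsilon_n,\ \sum_{m<n}\epsilon_mg_{mn}\Big),\qquad y_m\mapsto\Big(\sum_{n\leq m}g_{mn}\epsilon_n,\ \epsilon_m\Big).\]
The images of $y_m$ and $x_n$ pair to $g_{mn}$, so this is a morphism to $\mathsf{E}^\infty\oplus\mathsf{E}^\infty\cong\mathsf{E}^\infty$. Therefore $\Gamma\to\cK(\mathsf{X})$ is a $\kk$-equivalence.

Finally, $\pi(x\otimes y)=\bar x\bar y$ defines a surjective homomorphism $\pi:\cK(\mathsf{X})\to I$, which restricts to the inclusion on $\Gamma$. For $z\in\ker\pi$ we have
\[(x\otimes y)\,z\,(x'\otimes y')=x\,\big(\bar y\,\pi(z)\,\bar x'\big)\otimes y'=0.\]
Thus $(\ker\pi)^3=0$, and $\pi$ is a $\kk$-equivalence.
\end{proof}

\section{Toeplitz algebras and localization}\label{sec:toeplitz}

In this section $R$ is a countable unital algebra, $p,q\in R$ are idempotents and $f\in pRq$. The case $p=q=1$ suffices for open covers; the general case is needed for blow-ups.

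\begin{defi}
We call $f$ \emph{regular} if the map $Rp\to Rq$, $x\mapsto xf$, is injective. The \emph{Toeplitz algebra} $T=T(R,f)$ is obtained from $R$ by freely adjoining an element $t$ subject to the relations
\begin{equation}\label{eq:rel}t=qtp,\qquad ft=p.\end{equation}
The element $e=q-tf$ of $T$ is idempotent, and we put $R_f=T/TeT$.
\end{defi}

Thus $R_f$ is the universal $R$-ring in which $f$ has an inverse $f^{-1}$, with $ff^{-1}=p$ and $f^{-1}f=q$. For $p=q=1$ and $f$ central it is the usual localization. We assume from now on that $f$ is regular.

\subsection{A normal form}
The following is a simple instance of the normal forms of \cite{bergman}. Choose linear complements $C_1$ of $pRf$ in $pRq$ and $C_2$ of $(1-p)Rf$ in $(1-p)Rq$. Put
\[C=C_1\oplus C_2,\qquad V=\bigoplus_{n\geq0}C\otimes C_1^{\otimes n},\qquad\cF=R\oplus(V\otimes pR).\]
We regard $\cF$ as a right $R$-module.

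\begin{lem}\label{lem:basis}
The map $\Theta:\cF\to T$ given by $\Theta(r)=r$ and
\[\Theta(c_0\otimes\dots\otimes c_n\otimes r)=c_0\,t\,c_1\,t\cdots c_n\,t\,r\]
is an isomorphism of right $R$-modules. Moreover, the map $V\to Te$ that sends $c_0\otimes\dots\otimes c_n$ to $c_0\,t\,c_1\cdots t\,c_n\,e$ is bijective.
\end{lem}
\begin{proof}
Multiplication by $f$ is an injection $\cF p\to\cF q$. Its image $\cF f$ has the complement $C\oplus(V\otimes C_1)$, which we identify with $V$. So $\cF=\cF(1-q)\oplus\cF f\oplus V$. Let $t$ act on the right by
\[m\cdot t=0\ \ (m\in\cF(1-q)),\qquad(mf)\cdot t=m\ \ (m\in\cF p),\qquad v\cdot t=v\otimes p\ \ (v\in V).\]
The relations \eqref{eq:rel} hold, so $\cF$ is a right $T$-module. The map $\Theta$ commutes with $t$ on each of the three summands. It is therefore $T$-linear, and it is surjective because $\Theta(1)=1$. It is injective because $1\cdot\Theta(m)=m$ for all $m\in\cF$.

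Multiplication by $e$ is a surjection $Tq\to Te$. Its kernel is $Tf$, since $fe=0$, and since $xe=0$ implies $x=xtf$ for $x\in Tq$. The second assertion now follows from $\cF q=\cF f\oplus V$.
\end{proof}

In particular, $T=R\oplus T_+$ as a right $R$-module, where $T_+=\Theta(V\otimes pR)$. Both summands are stable under left multiplication by $p$.

\subsection{The Toeplitz algebra in \texorpdfstring{$\kk$}{kk}-theory}

\begin{prop}\label{prop:toeplitz}
The inclusion $\iota:R\to T$ is a $\kk$-equivalence.
\end{prop}
\begin{proof}
For $x\in T$, let $\lambda(x)\in\End_R(T)$ be left multiplication by $x$. Let $P$ be the projection onto $R$ along $T_+$, and put $P'=1-P$. Then $P$ commutes with $\lambda(p)$, and
\begin{equation}\label{eq:triang}P'\lambda(r)P=0\qquad(r\in R).\end{equation}
Let $D$ be the algebra generated by $\lambda(T)$ and $P$, and let $K=DPD$. The corner $PKP$ is $\End_R(R)=R$. By Proposition~\ref{prop:morita}, the homomorphism
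\[\kappa:R\to K,\qquad\kappa(r)=P\lambda(r)P,\]
is a $\kk$-equivalence.

By \eqref{eq:triang} we have $P'\lambda(r)P'=P'\lambda(r)$ for $r\in R$. It follows that $r\mapsto P'\lambda(r)P'$ is a unital homomorphism $R\to P'DP'$, and that $P'\lambda(t)P'$ satisfies \eqref{eq:rel} with respect to it. We obtain a homomorphism $\lambda':T\to P'DP'$. It is congruent to $\lambda$ modulo $K$, because this holds on generators. Define
\[\alpha=j(\kappa)^{-1}\circ[\lambda,\lambda']\in\kk(T,R).\]
By \eqref{eq:triang} and Lemma~\ref{lem:quasi}\eqref{it:tri} we have $[\lambda\iota,\lambda'\iota]=j(\kappa)$. Hence $\alpha\circ j(\iota)=\id$.

To compute the other composite, let $D$ act on the first factor of the right $T$-module $T\otimes_RT$. We keep the same names for the operators. The image of $P$ is now $1\otimes T\cong T$. Define $Q\in\End_T(T\otimes_RT)$ by $Q(x\otimes y)=1\otimes xy$. This is an idempotent with the same image as $P$, so
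\[QP=P,\qquad PQ=Q.\]
Its kernel is that of the multiplication map, which is stable under $\lambda(T)$. Thus $Q\lambda(x)(1-Q)=0$ for all $x\in T$.

Let $\hat D$ be generated by $Q$ and the image of $D$, and let $\hat K=\hat DP\hat D$. The operator $\hat\kappa(x)=Q\lambda(x)P$ is left multiplication by $x$ on $1\otimes T$. So $\hat\kappa$ is an isomorphism from $T$ onto $P\hat KP$, and $\hat\kappa:T\to\hat K$ is a $\kk$-equivalence by Proposition~\ref{prop:morita}. The composite of $\kappa$ with $K\to\hat K$ is $\hat\kappa\iota$. By naturality,
\begin{equation}\label{eq:other}j(\hat\kappa)\circ j(\iota)\circ\alpha=[\lambda,\lambda']\in\kk(T,\hat K).\end{equation}
It remains to show that the right-hand side is $j(\hat\kappa)$.

Put $N=Q-P\in\hat K$. Then $PN=QN=N$ and $NP=NQ=N^2=0$, whence
\[(1+N)\,Q\,(1-N)=P.\]
Let $\mu(x)=(1+N)\lambda(x)(1-N)$. Conjugation by $1+sN$ and Lemma~\ref{lem:quasi}\eqref{it:htpy} give $[\lambda,\mu]=0$. Moreover,
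\[P\mu(x)P'=(1+N)\,Q\lambda(x)(1-Q)\,(1-N)=0,\qquad P\mu(x)P=Q\lambda(x)P=\hat\kappa(x).\]
By Lemma~\ref{lem:quasi}\eqref{it:tri}, $\lambda''=P'\mu P'$ is a homomorphism and $[\mu,\lambda'']=j(\hat\kappa)$.

For $r\in R$ we have $P'N=0$ and $P'\lambda(r)N=P'\lambda(r)PN=0$, so $\lambda''(r)=\lambda'(r)$. The relations \eqref{eq:rel} are affine linear in $t$. Consequently
\[r\mapsto\lambda'(r),\qquad t\mapsto(1-s)\lambda''(t)+s\lambda'(t)\]
defines a homotopy from $\lambda''$ to $\lambda'$. It is constant modulo $\hat K[s]$, so $[\lambda'',\lambda']=0$. Adding the three classes, we get $[\lambda,\lambda']=j(\hat\kappa)$. By \eqref{eq:other}, $j(\iota)\circ\alpha=\id$.
\end{proof}

\subsection{Excision for localizations}

\begin{thm}\label{thm:excision}
Let $R\to S$ be a unital homomorphism of countable algebras, and let $f\in pRq$. Suppose that $f$ is regular both in $R$ and in $S$, and that $Rq/Rf\to Sq/Sf$ is bijective. Then the following square is cartesian in $\kk_\infty$:
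\[\xymatrix@R=1.5em{R\ar[r]\ar[d] & R_f\ar[d]\\ S\ar[r] & S_f}\]
\end{thm}
\begin{proof}
Write $T=T(R,f)$ and $T'=T(S,f)$. By Proposition~\ref{prop:toeplitz} we may replace $R\to S$ with $T\to T'$. The fibres of the rows are then $TeT$ and $T'eT'$. By Proposition~\ref{prop:morita}, it suffices to show that $eTe\to eT'e$ is an isomorphism.

The bijection $Rq/Rf\to Sq/Sf$ commutes with left multiplication by $p$. So $C_1$ and $C_2$ map injectively to $S$, and their images can serve as the corresponding complements for $S$. By Lemma~\ref{lem:basis}, both $Te$ and $T'e$ are identified with $V$, and $Te\to T'e$ is bijective. Multiplying by $e$ on the left finishes the proof.
\end{proof}

\section{Descent}\label{sec:descent}

Let $\cC\subset\kk_\infty$ be the full stable subcategory generated by the finitely generated commutative unital algebras. It is essentially small and closed under tensor products. Consider the presheaf
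\[F:\Aff^\op\to\cC,\qquad F(X)=j(\cO(X)).\]

\subsection{Nisnevich squares}

\begin{lem}\label{lem:nis}
The presheaf $F$ is a Nisnevich sheaf.
\end{lem}
\begin{proof}
We verify (S1). Let $A\to B$ be \'etale with $A/fA\cong B/fB$. By flatness, $A/f^nA\cong B/f^nB$ for all $n$. Let $J\subset A$ be the ideal of elements killed by a power of $f$. The corresponding ideal of $B$ is $JB=J\otimes_AB$. Since a single power of $f$ kills $J$, the map $J\to JB$ is bijective. By excision, the square formed by $A$, $B$, $A/J$ and $B/JB$ is cartesian in $\kk_\infty$. In $A/J$ and $B/JB$ the element $f$ is regular, the quotients by $f$ agree, and the localizations are $A_f$ and $B_f$. Apply Theorem~\ref{thm:excision} with $p=q=1$ and paste the two squares.
\end{proof}

From now on $F$ also denotes the extension to a Nisnevich sheaf $\Sch^\op\to\cC$. It is $\bbA^1$-invariant, because it is so on affine schemes.

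\subsection{Finite squares}

\begin{lem}\label{lem:finite}
The sheaf $F$ sends finite abstract blow-up squares to cartesian squares.
\end{lem}
\begin{proof}
By Zariski descent we may assume that $X=\Spec A$, $Y=\Spec B$ and $Z=\Spec A/I$. The kernel $N$ and the cokernel of $A\to B$ are killed by some power $I^c$. By the Artin--Rees lemma, $I^n\cap N=0$ for some $n\geq1$. The ideal $\mathfrak b=I^{n+c}B$ lies in the image of $I^n$. Its preimage $\mathfrak a$ in $I^n$ is an ideal of $A$ that maps bijectively onto $\mathfrak b$, and $I^{n+c}\subseteq\mathfrak a\subseteq I$. The square formed by $A$, $B$, $A/\mathfrak a$ and $B/\mathfrak b$ is cartesian by excision. The maps $A/\mathfrak a\to A/I$ and $B/\mathfrak b\to B/IB$ are surjective with nilpotent kernels, so they are $\kk$-equivalences.
\end{proof}

\subsection{Pencils}
Let $X\in\Sch$ and $a,b\in\cO(X)$. Let $Y(a,b)\subset\bbP^1_X$ be defined by the equation $ay=bx$ in the homogeneous coordinates $[x:y]$. Together with $Z=V(a,b)$, it forms an abstract blow-up square with $Y_Z=\bbP^1_Z$. We call this a \emph{pencil square}.

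For $X=\Spec A$, the two standard charts of $Y(a,b)$ and their intersection have coordinate rings
\[A^x=A[w]/(aw-b),\qquad A^y=A[z]/(bz-a),\qquad A^{xy}=A[w^{\pm1}]/(aw-b),\]
where $w=y/x$ and $z=x/y$. We replace $Y(a,b)$ by a single noncommutative algebra, modelled on the endomorphisms of Beilinson's bundle $\cO\oplus\cO(1)$ \cite{beil}.

\begin{cons}
Let $L=(Ax\oplus Ay)/(ay-bx)$, and define $\varepsilon:L\to A$ by $\varepsilon(x)=a$ and $\varepsilon(y)=b$. Put
\[\Lambda=\begin{pmatrix}Ae_1 & L\\ A\theta & Ae_2\end{pmatrix},\qquad l\theta=\varepsilon(l)e_1,\quad\theta l=\varepsilon(l)e_2\quad(l\in L).\]
The product is associative because $\varepsilon(l)l'=\varepsilon(l')l$ in $L$. As an $A$-algebra, $\Lambda$ is presented by complementary idempotents $e_1,e_2$ and elements $x,y\in e_1\Lambda e_2$ and $\theta\in e_2\Lambda e_1$, with the relations
\[x\theta=ae_1,\qquad\theta x=ae_2,\qquad y\theta=be_1,\qquad\theta y=be_2.\]
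After inverting $x$, the subalgebra $A$ remains central, $\theta=ax^{-1}$, and the relations reduce to $aw=b$ for $w=yx^{-1}$. Arguing in the same way with $y$, we find
\begin{equation}\label{eq:charts}\Lambda_x\cong M_2(A^x),\qquad\Lambda_y\cong M_2(A^y),\qquad(\Lambda_y)_x\cong M_2(A^{xy}).\end{equation}
The corners at $e_1$ are $A^x$, $A^y$ and $A^{xy}$. Everything is natural in $(A,a,b)$.
\end{cons}

\begin{lem}\label{lem:tilting}
Suppose that $a$ is not a zero divisor in $A$, or that $a=b=0$. Then the square formed by $\Lambda$, $\Lambda_x$, $\Lambda_y$ and $(\Lambda_y)_x$ is cartesian in $\kk_\infty$.
\end{lem}
\begin{proof}
Suppose that $a$ is not a zero divisor. We apply Theorem~\ref{thm:excision} to $\Lambda\to\Lambda_y$, with $f=x$, $p=e_1$ and $q=e_2$. Right multiplication by $x$ sends $ce_1$ to $cx$ and $c\theta$ to $cae_2$. It is injective on $\Lambda e_1$, since $\varepsilon(cx)=ca$. Its cokernel is
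\[\Lambda e_2/\Lambda x=(A/aA)\,y\oplus(A/aA)\,e_2.\]
In $\Lambda_y$, right multiplication by $x$ sends $e_1$ to $zy$ and $y^{-1}$ to $ze_2$. So it is multiplication by $z$ on two copies of $A^y$. If $zg=(bz-a)h$ in $A[z]$, then $ah(0)=0$; hence $z$ divides $h$, and $bz-a$ divides $g$. Thus $z$ is not a zero divisor in $A^y$. As $A^y/zA^y=A/aA$, the cokernel is again $(A/aA)y\oplus(A/aA)e_2$. The theorem applies.

Now suppose that $a=b=0$. Then $A\theta$ is a square-zero ideal that vanishes in all three localizations, so we may replace $\Lambda$ by $\Lambda/A\theta$. In this algebra $x$ is regular, with cokernel $Ay\oplus Ae_2$. The same is true in $\Lambda_y=M_2(A[z])$, and the theorem applies again.
\end{proof}

\begin{prop}\label{prop:pencil}
The sheaf $F$ sends pencil squares to cartesian squares.
\end{prop}
\begin{proof}
Let $\tau(X)$ be the total fibre of $F$ on the pencil square of $(X,a,b)$. It is a Zariski sheaf on schemes over $\bbA^2$. Finite abstract blow-up squares are stable under base change, so $\tau$ sends them to cartesian squares by Lemma~\ref{lem:finite}. In particular $\tau(X)\simeq\tau(X_{\mathrm{red}})$, and $\tau$ satisfies Mayer--Vietoris for a reduced scheme that is the union of two reduced closed subschemes. By noetherian induction we may assume that $X=\Spec A$ is integral. If $a=b=0$, then $Z=X$ and there is nothing to prove. By symmetry we may assume that $a\neq0$.

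The inclusions of the corners at $e_1$ form a map from the square of $A$, $A^x$, $A^y$, $A^{xy}$ to the square of Lemma~\ref{lem:tilting}. By \eqref{eq:charts}, it is a $\kk$-equivalence at the last three vertices. The lemma therefore identifies $F(X)\to F(Y(a,b))$ with $j(A)\to j(\Lambda)$. By Proposition~\ref{prop:morita}, $A\to\Lambda e_1\Lambda$ is a $\kk$-equivalence. Hence the cofibre of $F(X)\to F(Y(a,b))$ is
\[j(\Lambda/\Lambda e_1\Lambda)=j\big(A/(a,b)\big).\]
The same reasoning applies to $\bar A=A/(a,b)$, by the second case of the lemma. It shows that the cofibre of $F(Z)\to F(\bbP^1_Z)$ is $j(\bar A)$. By naturality, the map between the two cofibres is the identity of $j(\bar A)$. Thus $\tau(X)=0$.
\end{proof}

\subsection{All abstract blow-ups}
Pencils are enough to generate the cdh topology. A similar reduction to ideals with two generators is used in \cite[Section 2]{bs}.

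\begin{thm}\label{thm:cdh}
Over any field, $F:\Sch^\op\to\kk_\infty$ is a cdh sheaf.
\end{thm}
\begin{proof}
Consider the class of all Nisnevich squares, finite abstract blow-up squares and pencil squares. It satisfies the hypotheses of (S2), since the diagonal square of any abstract blow-up square is a finite one. By Lemmas~\ref{lem:nis} and~\ref{lem:finite} and Proposition~\ref{prop:pencil}, $F$ is a sheaf for the topology $\mathfrak t$ that this class generates. It remains to show that $\mathfrak t$ is the cdh topology. It suffices to prove that a proper morphism $Y\to X$ is a $\mathfrak t$-covering if every point of $X$ lifts to $Y$ with the same residue field. We use induction on $\dim X$.

The reduced irreducible components of $X$ form a $\mathfrak t$-covering, and so do affine open covers. We may thus assume that $X=\Spec A$ is integral. Apply Chow's lemma to the closure of a lift of the generic point. We obtain an integral closed subscheme $Y_1\subset\bbP^n_X$, birational to $X$, with a morphism $Y_1\to Y$ over $X$. Write its generic point as $[a_0:\dots:a_n]$ with $a_i\in A$. Passing to a linear subspace, we may assume that all $a_i$ are nonzero.

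Let $W=V(a_0\cdots a_n)$, and let $Y^\sharp$ be the fibre product over $X$ of the schemes $Y(a_i,a_j)$ with $i<j$. Each $V(a_i,a_j)$ is contained in $W$, so $\{Y^\sharp,W\}$ is a $\mathfrak t$-covering of $X$. The map $Y^\sharp\to X$ is an isomorphism over $X\setminus W$. Let $\tilde X$ be the closure of $X\setminus W$ in $Y^\sharp$, with its reduced structure. Then $\tilde X$ and $Y^\sharp\times_XW$ give a finite abstract blow-up square over $Y^\sharp$. Hence $\{\tilde X,W\}$ is a $\mathfrak t$-covering of $X$.

Locally on $\tilde X$, of any two of the $a_i$ one divides the other, so one of them divides all the rest. Therefore $[a_0:\dots:a_n]$ extends to a morphism $\tilde X\to\bbP^n_X$. It factors through $Y_1$ because $\tilde X$ is integral. So $Y\to X$ has a section over $\tilde X$. Over $W$ it is a $\mathfrak t$-covering by induction. Hence it is a $\mathfrak t$-covering.
\end{proof}

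\section{Lifting to motivic spectra}\label{sec:lift}

In this section and the next two, $\ell$ has characteristic zero.

\begin{prop}\label{prop:phi}
There is an exact symmetric monoidal functor
\[\Phi:(\SH(\ell)^\omega)^\op\to\kk_\infty^\natural\]
with $\Phi(M(X))\simeq F(X)$, naturally in $X\in\Sch$.
\end{prop}
\begin{proof}
Let $\cD=\mathrm{Ind}(\cC^\op)$, a stable presentably symmetric monoidal $\infty$-category. The functor $F:\Aff\to\cD$ is symmetric monoidal, since $\cO(X\times Y)=\cO(X)\otimes\cO(Y)$. It extends to a symmetric monoidal colimit-preserving functor on presheaves of spaces on $\Aff$. By Lemma~\ref{lem:nis}, this factors through Nisnevich sheaves on $\Aff$, which are the same as Nisnevich sheaves on $\Sch$. The resulting functor sends $X\in\Sch$ to $F(X)$.

By Theorem~\ref{thm:cdh} and (S2), $F$ sends all abstract blow-up squares to pushouts in $\cD$. It also inverts the projections $X\times\bbA^1\to X$. So the functor factors further through $\bbA^1$-invariant cdh sheaves. All these localizations preserve finite products, hence the factorizations are symmetric monoidal. As $\cD$ is pointed, we may pass to pointed objects.

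The pointed scheme $\mathbb{G}_m$ is sent to $j(\sigma)$. So $\bbT$ is sent to the object $\Omega j(\sigma)$ of $\cC$, which is invertible by \eqref{eq:fund}. By (M1) and (M2) we obtain a symmetric monoidal colimit-preserving functor $\SH(\ell)\to\cD$. It sends the compact generators $M(X)\wedge\bbT^{-n}$ into $\cC^\op$, and thus sends $\SH(\ell)^\omega$ into the idempotent completion of $\cC^\op$. Passing to opposite categories gives $\Phi$.
\end{proof}

\begin{lem}\label{lem:rep}
For $M\in\SH(\ell)^\omega$ and $B\in\Algl$ there is a natural equivalence
\[\bbK(\ell,\Phi(M)\otimes B)\simeq\map(M,\bKH_B).\]
\end{lem}
\begin{proof}
The left-hand side is exact in $M$. Since $\SH(\ell)$ is compactly generated, it is represented by a motivic spectrum $E_B$ that depends functorially on $B$. Fix an isomorphism $\Phi(\bbT)\cong j(\ell)$. By Lemma~\ref{lem:KH}, the $n$-th term of $E_B$ takes a smooth affine $U$ to
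\[\bbK\big(\ell,\Phi(\bbT)^{\otimes-n}\otimes\cO(U)\otimes B\big)\simeq\KH(\cO(U)\otimes B).\]
Each bonding map is obtained by evaluating at $A=\cO(U)\otimes B$ an equivalence $\KH(A)\to\Omega\KH(\sigma\otimes A)$ that is natural in $A\in\Algl$. The product with $[u]$ is another such equivalence, so the two agree up to homotopy and sign by Lemma~\ref{lem:KH}. The signs are removed by changing the signs of the identifications of the terms, one after another. Hence $E_B\simeq\bKH_B$, naturally in $B$.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\ell$ be a field of characteristic zero. For $X\in\Aff$ and $B\in\Algl$ there is a natural equivalence of spectra
\[\bbK(\cO(X),B)\simeq\map(\one,\,M(X)\wedge\bKH_B).\]
For $X,Y\in\Aff$ there is a natural equivalence
\[\bbK(\cO(X),\cO(Y))\simeq\map(M(Y),\,M(X)\wedge\KGL).\]
\end{thm}
\begin{proof}
By (M2) and (M3), $M(X)$ lies in the thick subcategory generated by the twists of smooth projective varieties, and it has a dual $M(X)^\vee\in\SH(\ell)^\omega$. Symmetric monoidal functors preserve duals. By Proposition~\ref{prop:phi}, $\cO(X)^\vee:=\Phi(M(X)^\vee)$ is therefore dual to $\cO(X)$ in $\kk_\infty^\natural$. This gives an adjunction
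\begin{equation}\label{eq:adj}\bbK(A\otimes\cO(X),B)\simeq\bbK(A,\cO(X)^\vee\otimes B),\end{equation}
natural in $A$, $B$ and $X$. Take $A=\ell$ and apply Lemma~\ref{lem:rep}:
\[\bbK(\cO(X),B)\simeq\map(M(X)^\vee,\bKH_B)\simeq\map(\one,M(X)\wedge\bKH_B).\]
For $B=\cO(Y)$ we have $\cO(X)^\vee\otimes B\simeq\Phi(M(X)^\vee\wedge M(Y))$. Applying Lemma~\ref{lem:rep} with coefficients in $\ell$, we get
\[\bbK(\cO(X),\cO(Y))\simeq\map(M(X)^\vee\wedge M(Y),\KGL)\simeq\map(M(Y),M(X)\wedge\KGL).\qedhere\]
\end{proof}

\begin{rem}
Characteristic zero enters only through (M2) and (M3). Over an arbitrary field, the proof of Proposition~\ref{prop:phi} can be run with $\Sm$ and the Nisnevich topology. The theorem then holds for all smooth affine $X$ and $Y$ such that $M(X)$ is dualizable; for instance, $X$ may be an affine torsor under a vector bundle over a smooth projective variety. We do not prove it for arbitrary $X$ in positive characteristic.
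\end{rem}

\section{Some computations}\label{sec:comp}

\begin{coro}
Every finitely generated commutative unital algebra $A$ is dualizable in $\kk_\infty^\natural$, and $\kk_*(A,-)$ commutes with filtered colimits of algebras.
\end{coro}
\begin{proof}
The first assertion was shown in the proof of Theorem~\ref{thm:main}. The dual of $A$ is a retract of an algebra $A'$. By \eqref{eq:adj}, $\kk_*(A,-)$ is a natural retract of $\KH_*(A'\otimes-)$, which commutes with filtered colimits.
\end{proof}

For $W\in\Sch$ put $\KH(W;B)=\bbK(\ell,F(W)\otimes B)$. This is the Zariski sheaf that extends $U\mapsto\KH(\cO(U)\otimes B)$ from affine schemes. In particular $\KH(W;\ell)=\KH(W)$. The next result is the algebraic form of Poincar\'e duality between $K$-homology and $K$-theory with compact supports.

\begin{coro}\label{coro:pd}
Let $X$ be smooth and affine, and let $X\subset\bar X$ be an open immersion into a proper scheme, with closed complement $D$. For every algebra $B$ there is a long exact sequence
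\[\cdots\to\KH_{n+1}(D;B)\to\kk_n(\cO(X),B)\to\KH_n(\bar X;B)\to\KH_n(D;B)\to\cdots\]
in which $\KH_n(\bar X;B)\to\KH_n(D;B)$ is the restriction map.
\end{coro}
\begin{proof}
Write $E=\bKH_B$, and let $\pi_W$ be the structure morphism of $W\in\Sch$. We use the six operations on motivic spectra \cite{ayoub}. By purity and the projection formula, $M(X)\wedge E$ is $\pi_{X!}$ of the twist of $\pi_X^*E$ by the Thom space of the tangent bundle. As $E$ is a $\KGL$-module, the Thom isomorphism and Bott periodicity remove the twist. The localization triangle therefore reads
\[M(X)\wedge E\longrightarrow\pi_{\bar X*}\pi_{\bar X}^*E\longrightarrow\pi_{D*}\pi_D^*E.\]
The presheaf $W\mapsto\map(\one,\pi_{W*}\pi_W^*E)$ is an $\bbA^1$-invariant cdh sheaf \cite[Proposition 3.7]{cis}. So is $W\mapsto\KH(W;B)$, by Theorem~\ref{thm:cdh}. They agree on $\Sm$, and hence everywhere by (M2). Now apply Theorem~\ref{thm:main}.
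\end{proof}

\begin{exa}\label{exa:curve}
Let $C$ be a smooth, projective, geometrically connected curve. Let $D\subset C$ be a nonempty finite reduced subscheme and put $X=C\setminus D$. Both $C$ and $D$ are regular, so their homotopy $K$-theory is Quillen's. The map $K_1(C)\to K_1(D)=\cO(D)^\times$ factors through the determinant, and its image is $\ell^\times$. The kernel of $K_0(C)\to K_0(D)$ consists of the classes of rank zero, and is $\Pic(C)$. By Corollary~\ref{coro:pd} we obtain an exact sequence
\[0\to\cO(D)^\times/\ell^\times\to\kk_0(\cO(X),\ell)\to\Pic(C)\to0.\]
For $X=\mathbb{G}_m$ this gives $\ell^\times\oplus\Z$, in agreement with \eqref{eq:fund}. If $C$ is an elliptic curve and $D$ is its origin, then $\kk_0(\cO(X),\ell)\cong\Z\oplus C(\ell)$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{ahw} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\bbA^1$-homotopy theory, I: vector bundles}, Duke Math. J. 166 (2017).

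\bibitem{ayoub} J. Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique, I, II}, Ast\'erisque 314, 315 (2007).

\bibitem{beil} A. A. Beilinson, \emph{Coherent sheaves on $\bbP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem{bergman} G. M. Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. 200 (1974).

\bibitem{bs} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem{bdf} L. G. Brown, R. G. Douglas and P. A. Fillmore, \emph{Extensions of $C^*$-algebras and $K$-homology}, Ann. of Math. 105 (1977).

\bibitem{cis} D.-C. Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).

\bibitem{cm} G. Corti\~nas and D. Montero, \emph{Algebraic bivariant $K$-theory and Leavitt path algebras}, J. Noncommut. Geom. 15 (2021).

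\bibitem{ct} G. Corti\~nas and A. Thom, \emph{Bivariant algebraic $K$-theory}, J. Reine Angew. Math. 610 (2007).

\bibitem{cmr} J. Cuntz, R. Meyer and J. Rosenberg, \emph{Topological and bivariant $K$-theory}, Oberwolfach Seminars 36, Birkh\"auser, 2007.

\bibitem{erc} E. Ellis and E. Rodr\'iguez Cirone, \emph{Algebraic $\kk$-theory and the $\KH$-isomorphism conjecture}, arXiv preprint, 2022.

\bibitem{erc2} E. Ellis and E. Rodr\'iguez Cirone, \emph{Homotopy structures realizing algebraic $\kk$-theory}, arXiv preprint, 2024.

\bibitem{garku} G. Garkusha, \emph{Algebraic Kasparov $K$-theory, I}, Doc. Math. 19 (2014); \emph{II}, Ann. K-Theory 1 (2016).

\bibitem{haese} C. Haesemeyer, \emph{Descent properties of homotopy $K$-theory}, Duke Math. J. 125 (2004).

\bibitem{hoyois} M. Hoyois, \emph{Cdh descent in equivariant homotopy $K$-theory}, Doc. Math. 25 (2020).

\bibitem{karoubi} M. Karoubi, \emph{Localisation de formes quadratiques, I}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

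\bibitem{kasp} G. G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980).

\bibitem{lt} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).

\bibitem{ha} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{sag} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{nr} A. Neeman and A. Ranicki, \emph{Noncommutative localisation in algebraic $K$-theory, I}, Geom. Topol. 8 (2004).

\bibitem{pimsner} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, in Free probability theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997.

\bibitem{riou} J. Riou, \emph{Dualit\'e de Spanier--Whitehead en g\'eom\'etrie alg\'ebrique}, C. R. Math. Acad. Sci. Paris 340 (2005).

\bibitem{robalo} M. Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).

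\bibitem{tabuada} G. Tabuada, \emph{Voevodsky's mixed motives versus Kontsevich's mixed motives}, Adv. Math. 264 (2014).

\bibitem{voe} V. Voevodsky, \emph{Unstable motivic homotopy categories in Nisnevich and cdh-topologies}, J. Pure Appl. Algebra 214 (2010).

\bibitem{weibel} C. A. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83, Amer. Math. Soc., 1989.

\end{thebibliography}

\end{document}
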